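\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\gm}{\mathbf G_m}
\newcommand{\K}{\mathbf K}
\newcommand{\KMW}{\mathbf K^{MW}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\CHW}{\widetilde{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\thom}{\operatorname{th}}
\newcommand{\Sm}{\mathrm{Sm}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
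\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf The equality of Euler classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Morel's obstruction-theoretic Euler class is equal to the Chow--Witt Euler class for every vector bundle of rank at least $2$ on a smooth scheme over any field. The two classes were known to agree up to an undetermined unit over perfect fields of characteristic different from $2$. We also prove a comparison over regular schemes with no base field, which shows that Schlichting's Euler class maps to the Chow--Witt Euler class. Finally, we extend the comparison from the zero section to determinantal loci.
\end{abstract}

\begin{footnotesize}
\tableofcontents
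\end{footnotesize}

\section{Introduction}
Suppose $X$ is a smooth scheme over a field $k$ and $p:\E\to X$ is a vector bundle of rank $n\geq 2$ with zero section $s_0$. Barge--Morel \cite{BM00} and Fasel \cite{Fas08} attach to $\E$ the characteristic class
\[
e_{cw}(\E)=(p^*)^{-1}(s_0)_*\langle 1\rangle\in \CHW{}^n(X,\det\E^\vee)=H^n(X,\KMW_n(\det\E^\vee)).
\]
Morel \cite[\S 8.2]{Mor12} attaches to it the primary obstruction $e_{ob}(\E)$ to lifting the classifying map along $BGL_{n-1}\to BGL_n$ in $\aone$-homotopy theory. This second class has coefficients in a twisted form $\bPi(\E)$ of the sheaf $\bpi^{\aone}_{n-1}(\A^n\setminus0)\cong\KMW_n$.

Morel stated without proof that the two classes agree \cite[Remark 8.15]{Mor12}. Asok and Fasel \cite[Theorem 1]{AF16} proved that $e_{ob}(\E)=u\,e_{cw}(\E)$ for some $u\in GW(k)^\times$ when $k$ is perfect of characteristic different from $2$ and $\E$ is oriented. Bundles with arbitrary determinant are considered, still up to a unit, by Levine \cite[\S 11]{Lev17}. Several other Euler classes have been identified with $e_{cw}$; see \cite{BW23}. To our knowledge, the unit $u$ has not been determined.

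Since $GW(k)^\times$ is the automorphism group of $\KMW_n$, the value of $u$ has meaning only for a specified isomorphism
\[
\mu:\KMW_n\stackrel{\sim}{\longrightarrow}\bpi^{\aone}_{n-1}(\A^n\setminus 0).
\]
We use Morel's isomorphism, which comes from $\A^n/(\A^n\setminus0)=(\aone/\gm)^{\wedge n}$. It sends $[a_1]\cdots[a_n]$ to the boundary of the cube whose $i$-th edge is the affine path from $a_i$ to $1$. For a basis $v=(v_1,\dots,v_n)$, write $\omega_v$ for the dual of $v_1\wedge\dots\wedge v_n$. The remaining sign conventions are listed in Section \ref{s:prelim}.

\begin{thmintro}[See \S\ref{ss:proof1}]\label{thm:field}
Suppose $k$ is any field, $X$ is a smooth $k$-scheme and $\E$ is a vector bundle of rank $n\geq2$ on $X$. The maps $\mu^{-1}\otimes\omega_v$ attached to the local bases $v$ of $\E$ glue to an isomorphism $\bPi(\E)\cong\KMW_n(\det\E^\vee)$, under which
\[
e_{ob}(\E)=e_{cw}(\E).
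\]
\end{thmintro}

Chow--Witt groups do not require a base field, and one would like a comparison in the same generality. Schlichting \cite{Sch17} defined an obstruction class $e_S(\E)$ in Zariski cohomology, assuming only that the residue fields are infinite. He proved that it is the complete obstruction to splitting off a trivial line bundle on a noetherian affine scheme of dimension $n$. We compare it with $e_{cw}$ by way of an obstruction class that exists on every scheme. The sequences of everywhere linearly independent sections of $\E$ form a semi-simplicial sheaf with $(n-2)$-connected stalks. If $\bH(\E)$ is its first reduced homology sheaf that can be nonzero, there is a primary obstruction $o_{fr}(\E)\in H^n_{Zar}(X,\bH(\E))$.

\begin{thmintro}[See \S\ref{ss:proof2}]\label{thm:regular}
Suppose $X$ is a regular, separated, excellent noetherian scheme of finite dimension and $\E$ is a vector bundle of rank $n\geq 2$ on $X$.
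\begin{itemize}
\item[i)] There is a natural homomorphism $T:\bH(\E)\to\KMW_n(\det\E^\vee)$ such that
\begin{equation}\label{eq:T}
T\,\partial\bigl(v_1,\dots,v_n,\textstyle\sum a_iv_i\bigr)=[a_1]\cdots[a_n]\otimes\omega_v
\end{equation}
for local bases $v$ and units $a_i$. The image of $T_*o_{fr}(\E)$ in $\CHW{}^n(X,\det\E^\vee)$ is $e_{cw}(\E)$.
\item[ii)] If the residue fields of $X$ are infinite, the image of $e_S(\E)$ in $\CHW{}^n(X,\det\E^\vee)$ is $e_{cw}(\E)$.
\end{itemize}
\end{thmintro}

In particular, on a smooth scheme over an infinite field, the Euler classes of Barge--Morel, Morel and Schlichting give the same Chow--Witt class. The proof of Theorem \ref{thm:regular} does not use the Gersten conjecture in mixed characteristic, and we make no claim about $\aone$-homotopy sheaves in that setting.

In topology, the Euler class is one of a family of obstruction classes \cite[\S 12]{MS74}. The algebraic comparison also extends to a family: Theorem \ref{thm:field} concerns maps $\cO\to\E$ of rank $>0$, and we can impose other rank conditions.

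\begin{thmintro}[See \S\ref{ss:proof3}]\label{thm:porteous}
Suppose $X$ is smooth over any field, and $\F$ and $\E$ are vector bundles of ranks $r+a$ and $r+b$, where $r,a,b\geq1$ and $m:=ab\geq 2$. Let $Z$ be the locus of maps of rank $\leq r$ in the bundle $p:\Hom(\F,\E)\to X$. The primary obstruction to the existence of a map $\F\to\E$ of rank everywhere $>r$ lies in degree $m$, and the fundamental cycle $[Z]$ identifies it as follows.
\begin{itemize}
\item[i)] If $b-a$ is odd, the coefficient sheaf is $\K^M_m$ and the obstruction is
\[
\det\bigl(c_{b+j-i}(\E-\F)\bigr)_{1\leq i,j\leq a}\in CH^m(X).
\]
\item[ii)] If $b-a$ is even, the coefficient sheaf is $\KMW_m(\cL)$, where $\cL=(\det\F)^{b}\otimes(\det\E)^{-a}$. The obstruction is $(p^*)^{-1}[Z]\in\CHW{}^m(X,\cL)$, which lifts the determinant above.
\end{itemize}
\end{thmintro}

For $a=1$ and $\F$ trivial, this is the obstruction to finding $r+1$ independent sections. For earlier work on that case, where the fibers are Stiefel varieties, see \cite{Du22,AOSS}.

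From \cite{AF16} we take the idea, classical in topology, of comparing the transgressed fundamental class with the Thom class. We apply it to sheaves over $X$ instead of to a classifying space, so that twists require no separate argument. The complex of frames and formula \eqref{eq:T} come from the study of homology stability \cite{vdK80,NS89,BM99,HT10,Sch17}. The equalities rest on two computations, Lemmas \ref{lem:cube} and \ref{lem:simplex}, which evaluate the Thom class on a cube and on a simplex.

\subsubsection*{Overview of contents}
Section \ref{s:prelim} relates primary obstructions to cohomology with supports. Sections \ref{s:field}, \ref{s:frames} and \ref{s:porteous} prove Theorems \ref{thm:field}, \ref{thm:regular} and \ref{thm:porteous} respectively. The last two sections are independent of each other.

\subsubsection*{Notation and preliminaries}
Let $\Sm_k$ be the category of smooth separated $k$-schemes of finite type, with the Nisnevich topology. We write $L$ for $\aone$-localization and $\Sing$ for the singular construction \cite{MV99}. For perfect $k$ we use the following results of \cite{Mor12} (for finite $k$, see also \cite{HK20}).
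\begin{itemize}
\item[(M1)] The functor $L$ preserves $i$-connectedness. The sheaves $\bpi_i^{\aone}$ are strictly $\aone$-invariant for $i\geq2$, as is $\bpi_1^{\aone}$ when it is abelian (Theorems 6.38, 6.1, 5.46 and Corollary 6.2).
\item[(M2)] Gersten (Rost--Schmid) complexes compute the Zariski and Nisnevich cohomology of strictly $\aone$-invariant sheaves and of $\KMW_n(\cL)$. Hence cohomology with supports in codimension $m$ vanishes in degrees $<m$ (Chapter 5, in particular Corollary 5.43).
\item[(M3)] For $n\geq2$, the space $\A^n\setminus 0$ is $\aone$-$(n-2)$-connected with abelian $\bpi_{n-1}^{\aone}$. The symbol $\gm^{\wedge n}\to\KMW_n$ is the universal pointed map to a strictly $\aone$-invariant sheaf (Theorems 6.40, 7.13 and 3.37).
\end{itemize}

Any field $k$ is a filtered union of smooth algebras over its prime field $k_0$. A smooth $k$-scheme, together with finitely many vector bundles, descends to one of these algebras. Base change from $k_0$ to $k$ commutes with $L$, finite homotopy limits and homotopy sheaves \cite[Appendix A]{Hoy15}, and induces pullback on Gersten complexes. Thus the sheaves and classes in Theorems \ref{thm:field} and \ref{thm:porteous} are pulled back from a smooth $k_0$-scheme. We may therefore assume from now on that $k$ is perfect.

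\section{Thom classes and obstruction classes}\label{s:prelim}
Subsections \ref{ss:gersten} and \ref{ss:primary} fix conventions for the two sides of the comparison. Subsection \ref{ss:supports} contains the formal part of the argument.

\subsection{Gersten complexes and Thom classes}\label{ss:gersten}
Chain complexes are graded homologically, and $(M\to N)$ lies in degrees $1$ and $0$. If $G^*$ is a cochain complex, then $G[n]$ has $G^{n-j}$ in degree $j$ and differential $(-1)^nd$. We regard an $n$-cocycle as a chain map $\Z\to G[n]$. This fixes the identification $H^n(X,\bA)=\Hom(\Z,\bA[n])$, where $\Hom$ is taken in the derived category.

Let $Y$ be a regular scheme as in Theorem \ref{thm:regular}, with a line bundle $\cL$. The group $\CHW{}^n(Y,\cL)$ is the $n$-th cohomology of the Gersten complex
\[
G^i(Y)=\bigoplus_{y\in Y^{(i)}}K^{MW}_{n-i}\bigl(\kappa(y),\det(\mathfrak m_y/\mathfrak m_y^2)^\vee\otimes\cL\bigr).
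\]
This is a complex of flasque Zariski sheaves. It has pullbacks along smooth maps and their limits, and its cohomology is homotopy invariant. See \cite{Fas08,Mor12} over a field, \cite{FS09} when $2$ is invertible, and \cite{DFJ25} in general. We write $\KMW_n(\cL)$ for the kernel of $G^0\to G^1$, so there is a natural map $H^n_{Zar}(Y,\KMW_n(\cL))\to\CHW{}^n(Y,\cL)$.

If $x_1,\dots,x_i$ are regular parameters at $y$ and $\alpha$ is a product of symbols of units, the component of $d$ from the generic point of $x_1=\dots=x_{i-1}=0$ to $y$ is normalized by
\begin{equation}\label{eq:residue}
[x_i]\alpha\otimes(x_1^*\wedge\dots\wedge x_{i-1}^*)\longmapsto\bar\alpha\otimes(x_1^*\wedge\dots\wedge x_i^*).
\end{equation}
The \emph{Thom class} $\thom(\E)\in H^n_X(\E,G^*)$, with twist $p^*\det\E^\vee$, is the cycle $\langle1\rangle\otimes(v_1\wedge\dots\wedge v_n)\otimes\omega_v$ on the zero section. Forgetting supports sends it to $p^*e_{cw}(\E)$.

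\begin{rem}
Some sources put $x_i^*$ first in \eqref{eq:residue}. The resulting complex is identified with ours by multiplication by $\langle-1\rangle^{i(i-1)/2}$ in degree $i$, and our formulas must be translated by this factor.
\end{rem}

\subsection{Primary obstructions}\label{ss:primary}
Let $\cY$ be a simplicial or semi-simplicial sheaf on a site with final object $X$. Let $D(\cY)$ be its augmented chain complex, with $\Z$ in degree $0$, $\Z[\cY_{q-1}]$ in degree $q$, and the usual boundary $\partial$. It is a model for the cone of $\Z[\cY]\to\Z$. If the stalks of $\cY$ are $(m-2)$-connected, with $m\geq2$, then $D(\cY)$ has no homology below degree $m$. We put $\bPi=H_mD(\cY)$ and
\[
o(\cY):=\bigl(\Z\to D(\cY)\to\bPi[m]\bigr)\in H^m(X,\bPi).
\]
This class vanishes if $\cY$ has a section.

Suppose $m\geq 3$ or the fundamental groups are abelian. The connecting map and the Hurewicz theorem identify $\bPi$ with the $(m-1)$-st homotopy sheaf of $\cY$ over $X$. The canonical null-homotopy of $o(\cY)$ on $\cY$ maps $\cY$ to the $K(\bPi,m-1)$-torsor classified by $o(\cY)$, and this map is an isomorphism on that homotopy sheaf. So $o(\cY)$ is the first $k$-invariant, normalized as the transgression of the fundamental class, as in \cite[\S 5.1]{AF16}.

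We record one sign. Let $U$ be open in an affine space $V$. The cone of $\Z[\Sing U]\to\Z[\Sing V]$, with differential
\[
(u,w)\longmapsto(\partial u,\ \partial w+(-1)^{q-1}u)\qquad\text{in degree }q,
\]
maps quasi-isomorphically both to the relative chains and to $D(\Sing U)$. Therefore
\begin{equation}\label{eq:sign}
\text{a relative $q$-cycle $w$ corresponds to }(-1)^q\partial w\in D_q(\Sing U).
\end{equation}

\subsection{Obstructions and supports}\label{ss:supports}
Let $\Gamma$ be a product of general linear groups acting linearly on an affine space $V_0$. Let $Z_0\subset V_0$ be an invariant closed subset whose complement $U_0$ has a rational point. As $L$ preserves finite products, $\Gamma$ acts on $LU_0$. Twisting $V_0,Z_0,U_0$ and $LU_0$ by a $\Gamma$-torsor on $X\in\Sm_k$ gives $p:V\to X$, $Z$, $U$ and $\cU$. We work on the site $\Sm_k/X$ of smooth $k$-schemes with a map to $X$.

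Since $B\Gamma$ is connected and $\bpi_0^{\aone}(\Gamma)$ is a split torus, the fiber sequence $U_0\to (U_0)_{h\Gamma}\to B\Gamma$ remains one after applying $L$ \cite[Theorem 2.3.3]{AWW17}. Hence
\begin{equation}\label{eq:pullback}
\cU\simeq X\times_{LB\Gamma}L\bigl((U_0)_{h\Gamma}\bigr).
\end{equation}
So $o(\cU)$ is the primary obstruction, in $\aone$-homotopy theory, to a section of $U\to X$. For $\Gamma=GL_n$ and $U_0=\A^n\setminus0$, the space $(U_0)_{h\Gamma}$ is $\aone$-equivalent to $BGL_{n-1}$. In that case $\bPi=\bPi(\E)$ and $o(\cU)=e_{ob}(\E)$.

\begin{prop}\label{prop:supports}
Suppose $LU_0$ is $(m-2)$-connected. Let $\bA$ be a sheaf on $\Sm_k/X$ that is, Zariski locally on $X$, the restriction of a strictly $\aone$-invariant sheaf. There is an isomorphism
\[
H^m_Z(V,\bA)\stackrel{\sim}{\longrightarrow}\Hom(\bPi,\bA),\qquad t\longmapsto t_\sharp,
\]
natural in $\bA$ and in $X$, such that the image of $t$ in $H^m(V,\bA)$ is $p^*(t_\sharp)_*o(\cU)$.
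\end{prop}

\begin{proof}
Put $P=(\Z[U]\to\Z[V])$, so that $H^m_Z(V,\bA)=\Hom(P,\bA[m])$. The maps $U\to\cU$ and $V\to X$ give a map $P\to D(\cU)$. Both induce isomorphisms on cohomology with coefficients in $\bA$. Indeed, by Zariski descent we may assume that the torsor is trivial and that $\bA$ is strictly $\aone$-invariant, and then both maps are $\aone$-equivalences. Thus
\[
\Hom(P,\bA[m])=\Hom(D(\cU),\bA[m])=\Hom(\bPi,\bA),
\]
where the second equality holds because $D(\cU)$ has no homology below degree $m$. The last assertion follows because the composites $\Z[V]\to P\to D(\cU)$ and $\Z[V]\to\Z\to D(\cU)$ coincide.
\end{proof}

\section{The comparison over a field}\label{s:field}
By Proposition \ref{prop:supports}, the Thom class determines a map of coefficient sheaves. In Subsection \ref{ss:cube} we compute this map for the trivial bundle, and in Subsection \ref{ss:proof1} we deduce Theorem \ref{thm:field}.

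\subsection{The Thom class of a cube}\label{ss:cube}
Write $\bPi_n=H_nD(L(\A^n\setminus0))\cong\bpi_{n-1}^{\aone}(\A^n\setminus0)$, and consider
\[
P^{(n)}=(\Z[\gm]\to\Z[\aone])^{\otimes n},\qquad Q^{(n)}=(\Z[\gm]\to\Z)^{\otimes n}.
\]
The degree $j$ term of $P^{(n)}$ is $\bigoplus_{|J|=j}\Z[U_J]$, where $U_J\subset\A^n$ is defined by $x_i\neq0$ for $i\in J$. This is an augmented \v Cech complex, so it is quasi-isomorphic to $(\Z[\A^n\setminus0]\to\Z[\A^n])$. The projection $P^{(n)}\to Q^{(n)}$ is termwise an $\aone$-homotopy equivalence, and $Q^{(n)}\simeq\tilde\Z[\gm]^{\otimes n}[n]$. For strictly $\aone$-invariant $\bA$, Proposition \ref{prop:supports} and (M3) give
\[
\Hom(\bPi_n,\bA)=\Hom(\tilde\Z[\gm]^{\otimes n},\bA)=\Hom(\KMW_n,\bA).
\]
The resulting isomorphism is Morel's $\mu$. It sends $[a_1]\cdots[a_n]$ to the class of $\bigotimes_i((a_i)-(1))$.

Write $(w_1,\dots,w_q)$ for the affine simplex with the given vertices. The pair $((a)-(1),(a,1))$ is a $1$-cycle of $\Sing P^{(1)}$. The Eilenberg--Zilber product of $n$ such cycles maps to $\bigotimes_i((a_i)-(1))$ in the normalized complex $\Sing Q^{(n)}$, and to a cube in the relative chains of $(\A^n,\A^n\setminus0)$. Hence, as stated in the introduction,
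\begin{equation}\label{eq:mu}
\mu([a_1]\cdots[a_n])\ \text{ is the relative class of }\ (a_1,1)\times\dots\times(a_n,1).
\end{equation}

\begin{lem}\label{lem:cube}
For the trivial bundle $\A^n\to\Spec k$, we have $\thom(\A^n)_\sharp=\mu^{-1}$.
\end{lem}

\begin{proof}
For $0\leq i\leq n$, put $J_i=\{i+1,\dots,n\}$ and
\[
g_i=[x_{i+1}]\cdots[x_n]\otimes(x_1^*\wedge\dots\wedge x_i^*)\in G^i(\A^n),
\]
placed at the generic point of $x_1=\dots=x_i=0$. Then $g_n$ is the Thom cycle, and \eqref{eq:residue} gives $dg_{i-1}=g_i$ on $U_{J_i}$.

By (M2), we can compute $\Hom(P^{(n)},\KMW_n[n])$ on the small Zariski site of $\A^n$, as chain maps $P^{(n)}\to G[n]$ modulo homotopy. A chain map is a family $f_J\in G^{n-|J|}(U_J)$, and a homotopy is a family $h_J\in G^{n-|J|-1}(U_J)$. The Thom class has the single component $f_\emptyset=g_n$.

Put $s=(-1)^{n+1}$. Let $h_{J_i}=s^{i-1}g_{i-1}$ for $1\leq i\leq n$, and let $h_J=0$ for all other $J$. We compute the null-homotopic map $f=-s\,dh+h\partial$. Since $g_{i-1}$ restricts to zero where $x_l\neq0$ for some $l<i$, only the components $f_{J_i}$ can be nonzero. They are
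\[
f_{J_0}=g_0,\qquad f_{J_i}=-s^ig_i+s^ig_i=0\quad(0<i<n),\qquad f_\emptyset=-s^ng_n=-g_n.
\]
So the Thom class is also represented by the single component $g_0=[x_1]\cdots[x_n]$. In other words, it is the chain map $P^{(n)}\to Q^{(n)}\to\KMW_n[n]$ given by the symbol on the top term $\Z[\gm^n]$. As $[1]=0$, this map sends $\bigotimes_i((a_i)-(1))$ to $[a_1]\cdots[a_n]$. Thus $\thom(\A^n)_\sharp\circ\mu$ is the identity by (M3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}\label{ss:proof1}
Apply Proposition \ref{prop:supports} to $V=\E$, $\bA=\KMW_n(\det\E^\vee)$ and $t=\thom(\E)$. We obtain a homomorphism $t_\sharp:\bPi(\E)\to\KMW_n(\det\E^\vee)$. Over an open set where $\E$ has a basis $v$, the class $t$ is the pullback of $\thom(\A^n)$ tensored with $\omega_v$. There $t_\sharp=\mu^{-1}\otimes\omega_v$ by Lemma \ref{lem:cube}. Hence these local isomorphisms glue, and they glue to $t_\sharp$. The proposition also gives
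\[
p^*(t_\sharp)_*e_{ob}(\E)=p^*e_{cw}(\E),
\]
and $p^*$ is bijective. \qed

\begin{rem}
Suppose $n$ is even and $\operatorname{char}k\neq2$. The Euler class of the universal symplectic bundle has zero annihilator in $GW(k)$ \cite{HW19}. So $1$ is the only unit for which the formula of \cite[Theorem 1]{AF16} holds for all bundles of rank $n$.
\end{rem}

\section{Frames and regular schemes}\label{s:frames}
Subsection \ref{ss:simplex} shows that formula \eqref{eq:T} computes the class of the boundary of an affine simplex in $\A^n\setminus0$. Subsection \ref{ss:proof2} reduces Theorem \ref{thm:regular} to this fact, and Subsection \ref{ss:cocycle} gives an explicit cocycle.

\subsection{The Thom class of a simplex}\label{ss:simplex}
Let $\E$ be a rank $n$ vector bundle on any scheme $X$. A \emph{$q$-frame} is a sequence of $q$ sections that are linearly independent at every point. Let $C(\E)$ be the complex of Zariski sheaves that is free on the $q$-frames in degree $q$, for $0\leq q\leq n$, with
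\[
\partial(v_1,\dots,v_q)=\sum_i(-1)^{i-1}(v_1,\dots,\widehat{v_i},\dots,v_q).
\]
It is the complex $D$ of the semi-simplicial sheaf of frames, whose stalks are $(n-2)$-connected \cite[Theorem 2.6]{vdK80}. We put $\bH(\E)=H_nC(\E)$ and let $o_{fr}(\E)$ be the class defined in \S\ref{ss:primary}.

Write $*$ for concatenation of sequences. If $x$ has length $q$, then $\partial(x*y)=\partial x*y+(-1)^qx*\partial y$.

A frame of $\A^n$ spans an affine simplex that avoids $0$. On $\Sm_k$ this gives a $GL_n$-equivariant chain map $C(\A^n)\to D(\Sing(\A^n\setminus0))$, and so a homomorphism
\[
T:\bH(\A^n)\longrightarrow\bPi_n\stackrel{\mu^{-1}}{\longrightarrow}\KMW_n.
\]
Take $k$ to be a prime field and evaluate at an extension field $K$. For every $n$-dimensional $K$-vector space $E$ we obtain $T:H_nC(E)\to K_n^{MW}(K,\det E^\vee)$. This map is compatible with field extensions. By the gluing statement in Theorem \ref{thm:field}, it does not depend on a basis of $E$.

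\begin{lem}\label{lem:simplex}
Formula \eqref{eq:T} holds over every field $K$.
\end{lem}

\begin{proof}
We may take $v$ to be the standard basis $e_1,\dots,e_n$. Put $a=\sum a_ie_i$ and $\sigma_n=(e_1,\dots,e_n,a)$. By \eqref{eq:sign}, the cycle $\partial\sigma_n$ corresponds to the relative class of $(-1)^n\sigma_n$. In view of \eqref{eq:mu}, we must show that the relative cycles $\sigma_n$ and $(1,a_1)\times\dots\times(1,a_n)$ are homologous. For $n=1$ they are equal. By induction it suffices to prove, with $b=a_n$, that
\[
\partial(\sigma_{n-1}\times(1,b))\sim\partial\sigma_n\qquad\text{in }\Sing(\A^n\setminus0)(K).
\]

Call an affine simplex \emph{admissible} if $0$ is not in the affine span of its vertices. Suppose we move the vertices of a cycle polynomially in a parameter $s$, and all its simplices are admissible for all $s\in\overline K$. This is an $\aone$-homotopy, so the homology class does not change. We make three such moves.

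Put $a'=a-be_n$ and $z=\partial\sigma_{n-1}=\partial(e_1,\dots,e_{n-1},a')$. The chains $(-1)^{n-1}\sigma_{n-1}$ and $z*(0)$ of $\A^{n-1}$ have the same boundary, so they differ by a boundary. The hyperplanes $x_n=1$ and $x_n=b$ avoid $0$. Hence
\[
\partial(\sigma_{n-1}\times(1,b))\sim z\times(1,b)+(z*(0))\times((b)-(1)).
\]

First, multiply by $s$ the last coordinate of every vertex other than $e_n$ and $be_n$. The simplices of the first summand stay admissible because their projections to $\A^{n-1}$ are admissible. Those of the second summand stay frames. At $s=0$ the first summand is a degenerate cycle, and what remains is $z*((be_n)-(e_n))$.

Second, move $a'$ to $a$ along $a'+sbe_n$. All simplices stay frames. With $\rho=(e_1,\dots,e_{n-1},a)$, we obtain $\partial\rho*((be_n)-(e_n))$.

Third, move the vertex $be_n$ to $a$ along $w=sa'+be_n$. The simplex $(e_1,\dots,e_{n-1},w)$ stays a frame. The other moving simplices are $(e_1,\dots,\widehat{e_i},\dots,e_{n-1},a,w)$. Suppose
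\[
\sum_{j\neq i,n}t_je_j+ta+t'w=0.
\]
The $n$-th coordinate gives $t+t'=0$. The $i$-th coordinate gives $t+st'=0$, and then all $t_j$ vanish. The coefficients thus sum to $0$, so these simplices are admissible.

We have arrived at
\[
\partial\rho*((a)-(e_n))=\partial(\rho*(a))-\partial(e_1,\dots,e_{n-1},a,e_n).
\]
The simplex $\rho*(a)$ is admissible, so the first term is a boundary. The remaining cycle $-\partial(e_1,\dots,e_{n-1},a,e_n)$ is homologous to $\partial\sigma_n$. Indeed, the two define the same oriented cycle on the boundary of an abstract $n$-simplex, and ordered and oriented simplicial homology agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regular}}\label{ss:proof2}
\subsubsection*{The map $T$}
We have defined $T$ at the generic points of $X$, and must check that its values are unramified. Let $R$ be a discrete valuation ring with uniformizer $\pi$ and residue field $\kappa$, and let $z\in H_nC(R^n)$.

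If $\kappa$ is infinite, choose $w\in R^n$ whose coordinates are units in each of the finitely many bases occurring in $z$. Then $z=(-1)^n\partial(z*(w))$. By Lemma \ref{lem:simplex}, $T(z)$ is a combination of symbols of units, so its residue is zero. If $\kappa$ is finite, apply this argument to $R[t]_{(\pi)}$ and use the injectivity of $K^{MW}_{n-1}(\kappa)\to K^{MW}_{n-1}(\kappa(t))$ \cite[Theorem 3.24]{Mor12}. This gives the required map of sheaves, and it satisfies \eqref{eq:T}.

\subsubsection*{Part (i)}
Let $e\in\CHW{}^n(X,\det\E^\vee)$ be the image of $T_*o_{fr}(\E)$. Let $j$ be the inclusion in $\E$ of the complement of the zero section. On that complement the tautological section of $p^*\E$ is a $1$-frame. It gives the first arrow in
\[
(j_!\Z\to\Z)\longrightarrow C(p^*\E)\simeq\bH(p^*\E)[n]\stackrel{T}{\longrightarrow}G[n].
\]
The composite is a class $\tau\in H^n_X(\E,G^*)$. By naturality of $C$ and $T$, forgetting supports sends $\tau$ to $p^*e$. So it suffices to prove that $\tau=\thom(\E)$.

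The zero section contains no point of codimension $<n$. Therefore $H^n_X(\E,G^*)$ is a subgroup of $\bigoplus_{x\in X^{(0)}}GW(\kappa(x))$. We may thus assume that $X$ is the spectrum of a field and that $\E=\A^n$. Both classes are then pulled back from the prime field, so we may assume that this field is a prime field $k$.

Passing from the small site of $\A^n$ to $\Sm_k$, the class $\tau$ becomes the composite
\[
(\Z[\A^n\setminus0]\to\Z[\A^n])\to C(\A^n)\to D(L(\A^n\setminus0))\to\bPi_n[n]\stackrel{\mu^{-1}}{\longrightarrow}\KMW_n[n].
\]
The first two arrows compose to the map $P\to D(\cU)$ in the proof of Proposition \ref{prop:supports}. Hence $\tau_\sharp=\mu^{-1}$, and $\tau=\thom(\A^n)$ by Lemma \ref{lem:cube}.

\subsubsection*{Part (ii)}
We recall the construction of \cite[\S\S 5--6]{Sch17}. Put $\cL=\det\E$ and $\E_i=\cL\oplus\cO^{i-1}$, and let $\Gamma_i=SL(\E_i)$. Let $\mathcal K$ be the Zariski sheaf associated with $A\mapsto K_n^{MW}(A)$, twisted by $\cL^\vee$. It maps naturally to $\KMW_n(\cL^\vee)$. Formula \eqref{eq:T} defines a map $\bH(\E_n)\to\mathcal K$. Consider the $\Gamma_n$-equivariant composite
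\begin{equation}\label{eq:schlichting}
(\Z[\Gamma_n/\Gamma_{n-1}]\to\Z)\longrightarrow C(\E_n)\simeq\bH(\E_n)[n]\longrightarrow\mathcal K[n],
\end{equation}
whose first arrow takes the last column of a matrix. Schlichting proves that the relative homology sheaves of $(B\Gamma_n,B\Gamma_{n-1})$ vanish in degrees $<n$, and identifies the $n$-th one with $\mathcal K$. The identification is the map induced by \eqref{eq:schlichting} on homotopy coinvariants. The class $e_S(\E)$ is the pullback, along the classifying map $X\to B\Gamma_n$, of the first $k$-invariant of $B\Gamma_{n-1}^+\to B\Gamma_n^+$. We normalize this $k$-invariant as in \S\ref{ss:primary}.

The plus construction preserves homology. So the $k$-invariant is the image of the unique class in $H^n(B\Gamma_n,B\Gamma_{n-1};\mathcal K)$ that induces the above identification. The composite \eqref{eq:schlichting} is such a class. Twisting it by the $\Gamma_n$-torsor of $\E$ shows that $e_S(\E)$ is
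\[
\Z\to C(\E)\simeq\bH(\E)[n]\to\mathcal K[n].
\]
As the residue fields are infinite, the identity $z=(-1)^n\partial(z*(w))$ shows that the cycles in \eqref{eq:T} generate the stalks of $\bH(\E)$. Hence $\bH(\E)\to\mathcal K\to\KMW_n(\cL^\vee)$ is $T$. So $e_S(\E)$ maps to $T_*o_{fr}(\E)$, and part (i) applies. \qed

\subsection{A cocycle for the Euler class}\label{ss:cocycle}
The following formula is an algebraic counterpart of Sullivan's simplicial cocycle \cite{Sul76}. We regard \v Cech cocycles as chain maps out of the \v Cech resolution $R_*\to\Z$.

\begin{cor}
Let $X$ and $\E$ be as in Theorem \ref{thm:regular}. Suppose given an ordered open cover $\{X_i\}$ and sections $s_i\in\E(X_i)$, any $n$ or fewer of which form a frame on their common domain. For $i_0<\dots<i_n$, write $s_{i_n}=a_1s_{i_0}+\dots+a_ns_{i_{n-1}}$. Then $e_{cw}(\E)$ is the image of the \v Cech cocycle
\[
(i_0,\dots,i_n)\longmapsto(-1)^n[a_1]\cdots[a_n]\otimes\omega_{(s_{i_0},\dots,s_{i_{n-1}})}.
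\]
\end{cor}

\begin{proof}
The $a_j$ are units by the frame condition. For $j<n$, define $h:R_j\to C_{j+1}(\E)$ by $(-1)^j(s_{i_0},\dots,s_{i_j})$. Subtract $\partial h+h\partial$ from $R_*\to\Z\to C(\E)$. The result vanishes outside degree $n$, where it is $(-1)^n\partial(s_{i_0},\dots,s_{i_n})$. Now apply Theorem \ref{thm:regular}(i).
\end{proof}

\section{Degeneracy loci}\label{s:porteous}
We use the notation of \S\ref{ss:supports} with $V_0=\Hom(k^{r+a},k^{r+b})$ and $\Gamma=GL_{r+a}\times GL_{r+b}$. The locus $Z_0$ of maps of rank $\leq r$ has codimension $m=ab$, and we write $U_0=U(r,a,b)$ for its complement. Subsection \ref{ss:connectivity} establishes the connectivity of $U_0$, and Subsection \ref{ss:proof3} identifies the first obstruction.

\subsection{Connectivity}\label{ss:connectivity}
\begin{lem}\label{lem:connectivity}
The space $LU_0$ is $(m-2)$-connected, and $\bpi_{m-1}^{\aone}(U_0)$ is abelian.
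\end{lem}

\begin{proof}
After transposing, we may assume $a\leq b$, so that $b\geq2$. If $m=2$, forgetting the last column makes $SL_{r+2}$ an affine space bundle over $U_0$. Then $LU_0$ is a connected group, and we are done.

Let $m\geq3$. We first prove by induction on $r$ that $LU_0$ is simply connected, starting from $U(0,a,b)=\A^m\setminus0$. For $r\geq1$ put $S=\A^{r+b}\setminus0$, which is $\aone$-simply connected. Let $U'\subset U_0$ be the open set where the first column is nonzero. Reduce the other columns modulo the first. This makes $U'$ an affine space bundle over a bundle on $S$, of the kind considered in \S\ref{ss:supports}, with fiber $U(r-1,a,b)$. By \eqref{eq:pullback} and right properness of the $\aone$-model structure \cite{MV99}, there is a fiber sequence
\[
LU(r-1,a,b)\longrightarrow LU'\longrightarrow LS.
\]
So $LU'$ is simply connected.

The open set where the columns after the first have rank $>r$ has the form $\A^{r+b}\times W$, with $W$ possibly empty. Together with $U'$ it covers $U_0$, and the intersection is $S\times W$. Thus $U_0$ is $\aone$-equivalent to the homotopy pushout of
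\[
LU'\longleftarrow LS\times W\longrightarrow W.
\]
Each stalk of this pushout is obtained from a simply connected space by attaching cones on connected spaces, so it is simply connected. By (M1), so is $LU_0$.

Finally, suppose $LU_0$ is $(i-1)$-connected with $2\leq i\leq m-2$. For $\bA=\bpi_i^{\aone}(U_0)$, (M1) and (M2) give
\[
\Hom(\bA,\bA)=H^i(U_0,\bA)=H^{i+1}_{Z_0}(V_0,\bA)=0.
\]
Hence $\bA=0$, and the lemma follows by induction on $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:porteous}}\label{ss:proof3}
\subsubsection*{The fundamental cycle}
Let $Z^\circ\subset Z$ be the smooth locus of maps of rank exactly $r$. Its complement in $Z$ has codimension $(a+1)(b+1)\geq m+2$ in $V$. On $Z^\circ$ the tautological map has kernel, image and cokernel bundles $\mathcal N$, $\mathcal I$ and $\mathcal Q$. The normal bundle of $Z^\circ$ is $\nu=\mathcal N^\vee\otimes\mathcal Q$. The standard isomorphisms
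\[
\det\F\cong\det\mathcal N\otimes\det\mathcal I,\quad \det\E\cong\det\mathcal I\otimes\det\mathcal Q,\quad \det\nu\cong(\det\mathcal N)^{-b}\otimes(\det\mathcal Q)^a,
\]
the last taken with the lexicographic order, give
\begin{equation}\label{eq:det}
\det\nu\otimes\cL\cong(\det\mathcal I)^{b-a}.
\end{equation}

If $b-a$ is even, the right side is a square. The element $\langle1\rangle\otimes l^2$, for a local generator $l$ of $(\det\mathcal I)^{(b-a)/2}$, is independent of $l$. It is unramified on $Z^\circ$, so it defines $[Z]\in H^m_Z(V,\KMW_m(\cL))$. In this case put $\K=\KMW_m$. If $b-a$ is odd, put $\K=\K^M_m$ and let $[Z]\in H^m_Z(V,\K^M_m)$ be the ordinary fundamental cycle.

\subsubsection*{The coefficient sheaf}
Put $\bPi_0=\bpi^{\aone}_{m-1}(U_0)$, and let $\bA$ be strictly $\aone$-invariant. Then
\begin{align*}
\Hom(\bPi_0,\bA)&=H^m_{Z_0}(V_0,\bA)=H^m_{Z_0^\circ}(\nu,\bA)\\
&=\Hom_{Z_0^\circ}(\KMW_m(\det\nu^\vee),\bA).
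\end{align*}
The first equality follows from Proposition \ref{prop:supports} and Lemma \ref{lem:connectivity}. The second follows from (M2) and homotopy purity \cite[\S3, Theorem 2.23]{MV99}. The third is Proposition \ref{prop:supports} for the bundle $\nu$, combined with Theorem \ref{thm:field}.

The last group consists of the sections over $Z_0^\circ$ of a twist of $\bB=\underline{\Hom}(\KMW_m,\bA)$. By (M3), $\bB$ is a direct summand of $\bA(-\times\gm^m)$. So $\bB$ is $\aone$-invariant, and its sections are unchanged on removing closed subsets of codimension $\geq2$.

Let $Y\to Z_0^\circ$ be the $GL_r$-torsor of bases of $\mathcal I$. A point of $Y$ is a surjection $k^{r+a}\to k^r$ together with an injection $k^r\to k^{r+b}$. Thus $Y$ is open in an affine space, with complement of codimension $\min(a,b)+1\geq2$. Hence $\bB(Y)=\bB(k)$ and $\bB(Y\times GL_r)=\bB(GL_r)$. Descent along $Y\to Z_0^\circ$ and \eqref{eq:det} now give
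\[
\Hom(\bPi_0,\bA)=\{\varphi:\KMW_m\to\bA\ \mid\ \varphi\circ\langle u\rangle^{b-a}=\varphi\text{ for all sections }u\text{ of }\gm\}.
\]
If $b-a$ is even, the condition is empty. If $b-a$ is odd, then since $\langle u\rangle-1=\eta[u]$, it says that $\varphi$ factors through $\KMW_m/\eta=\K^M_m$. By the Yoneda lemma there is an isomorphism $\theta:\bPi_0\to\K$ in both cases.

The Gersten complex shows that $H^m_{Z_0}(V_0,\K)$ is $\Z\cdot[Z_0]$ in the odd case. In the even case it is $\KMW_0(Z_0^\circ)\cdot[Z_0]$, and $\KMW_0(Z_0^\circ)=GW(k)$ because this group injects into $\KMW_0(Y)=GW(k)$. So $\theta=\lambda\circ[Z_0]_\sharp$ for some $\lambda\in\operatorname{End}(\K)$. The ring $\operatorname{End}(\K)$ is $\Z$ or $GW(k)$, hence commutative. The element $[Z_0]_\sharp\circ\theta^{-1}$ has a left inverse in it, so $[Z_0]_\sharp$ is an isomorphism.

\subsubsection*{The obstruction}
Locally on $X$, the class $[Z]$ is pulled back from $[Z_0]$. So $[Z]_\sharp$ identifies $\bPi$ with $\KMW_m(\cL)$ or $\K^M_m$. By Proposition \ref{prop:supports}, it sends $o(\cU)$ to $(p^*)^{-1}[Z]$. The tautological map on $V$ degenerates along the generically reduced scheme $Z$, which has the expected codimension. By the Thom--Porteous formula \cite[Theorem 14.4]{Ful98}, the class of $Z$ in $CH^m(V)$ is therefore $p^*\det(c_{b+j-i}(\E-\F))$. \qed

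\end{document}
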